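\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\def\Gg{\mathfrak{g}}
\def\sltwo{\mathfrak{sl}_2}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\XX{\mathbb{X}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\hh{\mathcal{H}}
\def\uu{\mathcal{U}}
\def\bH{\mathbf{H}}
\def\Fr{\mathsf{F}}
\def\sph{\mathrm{sph}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
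\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\allowdisplaybreaks

\begin{document}
\title{Hall algebras and shifted quantum affine algebras\\ of arbitrary type and shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goyal and Samuelson realized one shifted quantum affine algebra, that of $\sltwo$ with shift $(1,1)$, inside a Hall algebra. We give a Hall algebra realization for every simple Lie algebra and every shift, with central charge. The category consists of complexes of sheaves on a weighted projective line which are $2$-periodic up to a line bundle, and the Hall product is twisted by a character of $\FF_q^\times$. For $\sltwo$ no character is needed and $q$ is arbitrary. In higher rank, $q$ must exceed a bound depending only on the Lie algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Finkelberg and Tsymbaliuk \cite{FT} attached a shifted quantum affine algebra to each simple Lie algebra $\Gg$ and each pair of coweights $\mu_1,\mu_2$. Up to isomorphism it depends only on $\mu=\mu_1+\mu_2$. Goyal and Samuelson \cite{GS} added a central charge, and embedded the resulting algebra for $\Gg=\sltwo$ and $\mu=2$ in the localized Hall algebra of Rudakov's quiver. We construct a Hall algebra realization for all $\Gg$ and all $\mu$.

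\subsection{Hall algebras}

Ringel and Green \cite{Rin,Gre} realized half of a quantum group in the Hall algebra of a quiver. Bridgeland \cite{Bri} obtained the whole quantum group from $2$-periodic complexes, and Gorsky \cite{Gor} and Lu--Peng \cite{LP} developed his construction into the theory of semi-derived Hall algebras. Quantum loop algebras appear in Hall algebras of curves. Kapranov \cite{Kap} treated $\PP^1$, and observed that cusp forms on a general curve behave like simple roots. Weighted projective lines give the unshifted loop algebras of star-shaped Dynkin diagrams \cite{Sch04,DJX,BS}.

Shifted algebras have been studied through critical convolution algebras and $K$-theoretic Hall algebras \cite{VV,JN}. For point-counting Hall algebras, the only previous realization with nonzero shift that we know is the one in \cite{GS}.

\subsection{Shifted affine algebras}

Rudakov's algebra is the trivial extension of the Kronecker algebra. By Happel's theory \cite{Hap}, its stable category is the orbit category of $D^b(\Coh\PP^1)$ under $\cO(-2)[2]\otimes-$. This suggests that the shift is the degree of a line bundle, and that one should study complexes with $M^{n+2}=M^n\otimes\cO(d)$.

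In higher rank this idea is not enough. On a weighted projective line, the usual generators at all vertices but one are torsion sheaves, and tensoring with $\cO(d)$ does not move them. We therefore place the root system of $\Gg$ inside that of a larger weighted projective line, in such a way that all simple roots have positive rank. We then twist the Hall algebra by a character of a determinant line. The twist kills the unwanted objects of small rank, and the bundles attached to the simple roots become cusp forms.

Using generic characters to select dimension vectors is an idea familiar from \cite{HLR}. Our choice of roots is modelled on Katz's middle convolution \cite{Katz}. Hall algebras which take account of representations of automorphism groups appear in \cite{Pog}. We do not use the results of these three works.

\subsection{Main results}

Let $\uu_\mu$ be the shifted quantum affine algebra of $\Gg$ with central charge, at $v=q^{1/2}$ (Definition \ref{def:U}). In Section \ref{sec:hom} we construct a hereditary category $\cA$ over $\FF_q$ and a twist $\cL$ of its Hall algebra. The category $\cA$ consists of coherent sheaves on a weighted projective line, or is a Galois form of such a category when $\Gg$ is not simply laced. For $d\in\ZZ$, let $\hh_d$ be the twisted semi-derived Hall algebra of complexes in $\cA$ which are $2$-periodic up to $\cO(d)$, with roots of the acyclic classes adjoined (Definition \ref{def:H}).

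\begin{Thm}[see Theorems \ref{thm:map}, \ref{thm:inj} and \ref{thm:image}]\label{thm:main}
For every simple Lie algebra $\Gg$ there are an integer $q_0$ and a strictly dominant coweight $\lambda$ such that the following hold for all prime powers $q\geq q_0$.
\begin{enumerate}
\item For every coweight $\mu$ there is an injective algebra map $\uu_\mu\to\hh_d$. Here $d$ is any integer for which $\mu-d\lambda$ is dominant, so every $d\ll0$ will do.
\item If $\mu=d\lambda$, the image is exactly the spherical subalgebra $\hh_d^\sph$ (Definition \ref{def:sph}).
\end{enumerate}
For $\Gg=\sltwo$ one can take $\cA=\Coh\PP^1$, the trivial twist, $\lambda=1$, and any $q$. In this case $\uu_d\cong\hh_d^\sph$ for every $d\in\ZZ$.
\end{Thm}

As a consequence, all the deformed algebras $\uu_v(\widehat\Gg)_{\mu_1,\mu_2}$ defined in \cite{GS} embed in the algebras $\hh_d$. The undeformed simply connected algebras of \cite{FT} embed in central quotients of them (Corollary \ref{cor:variants}). The main step in the proof is a realization of Drinfeld's positive half $\uu^+$ by vector bundles alone.

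\begin{Thm}[see Propositions \ref{prop:half} and \ref{prop:bundles}]
For $q\geq q_0$, the algebra $\uu^+$ embeds in the twisted Hall algebra of $\cA$, and each generator $E_{i,k}$ is sent to a single indecomposable vector bundle. Given $R$, we may choose $\cL$ and $q_0$ so that the image contains all vector bundles of rank at most $R$.
\end{Thm}

\subsection{Future directions}

Theorem \ref{thm:main} covers every type and every shift, but two restrictions remain in rank at least two. First, we need $\FF_q^\times$ to have a character of large order, so small fields are not covered. Second, for $\mu\notin\ZZ\lambda$ the embedding is obtained by composing with a shift homomorphism, and we do not identify its image with a spherical subalgebra. Remark \ref{rem:obstruction} shows that no other autoequivalence of $\cA$ can remove this restriction. It would also be interesting to replace our categories by module categories of finite-dimensional algebras, as in \cite{GS}.

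\subsection{Structure and notation}

Section \ref{sec:back} contains background. In Section \ref{sec:hom} we construct $\cA$, $\cL$ and $\hh_d$. The Hall algebra computations are in Section \ref{sec:comp}. We define the map in Section \ref{sec:map}, and find its kernel and image in Section \ref{sec:image}.

Throughout, $v=q^{1/2}>1$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. We write $\langle\,,\rangle=\dim\Hom-\dim\Ext^1$ for the Euler form and $(\,,)$ for its symmetrization. Hermitian forms are written $(\,|\,)$ and are linear in the first variable.

\section{Background}\label{sec:back}

\subsection{Shifted quantum affine algebras}

Let $\Gg$ have simple roots $\alpha_i$ $(i\in I)$, root system $\Sigma$, root lattice $Q$, positive cone $Q^+$, and Weyl group $W$. Put $b_{ij}=(\alpha_i,\alpha_j)$, where short roots have square length $2$. Put $a_{ij}=2b_{ij}/b_{ii}$ and $v_i=v^{b_{ii}/2}$. We view a coweight as a tuple $\mu=(\mu_i)\in\ZZ^I$.

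Let $\uu^+$ be the $\CC$-algebra generated by $E_{i,k}$ $(i\in I,\ k\in\ZZ)$, with relations
\begin{gather}
E_{i,k+1}E_{j,l}-v^{b_{ij}}E_{j,l}E_{i,k+1}=v^{b_{ij}}E_{i,k}E_{j,l+1}-E_{j,l+1}E_{i,k},\label{eq:quad}\\
\mathrm{Sym}_{k_1,\dots,k_n}\sum_{t=0}^{n}(-1)^t\binom nt_{v_i}E_{i,k_1}\cdots E_{i,k_t}E_{j,l}E_{i,k_{t+1}}\cdots E_{i,k_n}=0,\label{eq:serre}
\end{gather}
where $i\neq j$ and $n=1-a_{ij}$ in the second line. Let $\zeta_{ij}(x)=(x-v^{-b_{ij}})/(x-1)$. The \emph{shuffle map} on the free algebra in the $E_{i,k}$ is
\[
\Upsilon(E_{i_1,k_1}\cdots E_{i_n,k_n})=\mathrm{Sym}\Big(z_1^{k_1}\cdots z_n^{k_n}\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)\Big).
\]
Here $z_a$ has colour $i_a$, and we symmetrize over variables of the same colour.

\begin{thm}[\cite{NT}; see {\cite[Section 2]{HN}} for $v\in\CC^\times$ not a root of unity]\label{thm:NT}
The kernel of $\Upsilon$ is the ideal generated by \eqref{eq:quad} and \eqref{eq:serre}.
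\end{thm}

\begin{dfn}\label{def:U}
The algebra $\uu_\mu$ has generators $E_{i,k}$, $F_{i,k}$, $H_{i,n}$ $(n\neq0)$, invertible elements $K_i^\pm$, and an invertible central element $C^{1/2}$. The $K_i^\pm$ commute with each other and with the $H_{j,n}$. The families $E_{i,k}$ and $F_{i,-k}$ both satisfy \eqref{eq:quad} and \eqref{eq:serre}. The remaining relations are
\begin{gather*}
K_i^\pm E_{j,k}=v^{\pm b_{ij}}E_{j,k}K_i^\pm,\qquad K_i^\pm F_{j,k}=v^{\mp b_{ij}}F_{j,k}K_i^\pm,\\
[H_{i,n},E_{j,k}]=\frac{[nb_{ij}]}{n}C^{-|n|/2}E_{j,k+n},\qquad [H_{i,n},F_{j,k}]=-\frac{[nb_{ij}]}{n}C^{|n|/2}F_{j,k+n},\\
[H_{i,n},H_{j,r}]=\delta_{n,-r}\frac{[nb_{ij}]}{n}\frac{C^n-C^{-n}}{v-v^{-1}},\qquad
[E_{i,k},F_{j,l}]=\delta_{ij}\frac{C^{(k-l)/2}\Psi_{i,k+l}-C^{(l-k)/2}\Phi_{i,k+l}}{v_i-v_i^{-1}},
\end{gather*}
where $\Psi_i(z)=\sum_k\Psi_{i,k}z^k$ and $\Phi_i(z)=\sum_k\Phi_{i,k}z^k$ are given by
\[
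\Psi_i(z)=K_i^+\exp\Big((v-v^{-1})\sum_{n>0}H_{i,n}z^n\Big),\quad
\Phi_i(z)=z^{\mu_i}K_i^-\exp\Big(-(v-v^{-1})\sum_{n>0}H_{i,-n}z^{-n}\Big).
\]
\end{dfn}

The algebra with a pair of shifts $(\mu_1,\mu_2)$ is identified with $\uu_{\mu_1+\mu_2}$ by translating the second index of $E_{i,k}$ and rescaling $K_i^\pm$ by mutually inverse powers of $C^{1/2}$. Setting $C^{1/2}=1$ gives the simply connected algebra of \cite{FT}. For simply laced $\Gg$, the algebra of \cite{GS} is obtained by setting $K_i^+K_i^-=1$ and adjoining commuting elements $S_i$. These satisfy $\prod_jS_j^{a_{ij}}=C^{1/2}K_i^+$, commute with the $H_{j,n}$, and rescale $E_{j,k}$ and $F_{j,k}$ by $v^{\delta_{ij}}$ and $v^{-\delta_{ij}}$ under conjugation.\footnote{The relation for $[H_{i,n},H_{j,-n}]$ is printed in \cite{GS} with $\delta_{ij}[2n]$. In higher rank we read this as the usual $[na_{ij}]$.}

Let $\uu^-$ be the copy of $\uu^+$ on the generators $F_{i,-k}$, and put
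\[
\mathcal N=\uu^-\otimes\CC[H_{i,n}]_{n<0}\otimes\uu^+\otimes\CC[H_{i,n}]_{n>0}.
\]
The relations show that $\uu_\mu$ is spanned by the image of $\mathcal N$ multiplied by Laurent monomials in $K_i^\pm$ and $C^{1/2}$. The next lemma adds a central charge to the shift homomorphisms of \cite[Section 10]{FT}.

\begin{lem}\label{lem:shift}
Suppose $n_i=\mu_i-\mu_i'\geq0$ for all $i$, and write $(1-z)^{n_i}=\sum_ap_{i,a}z^a$. There is an algebra map $\uu_\mu\to\uu_{\mu'}$ which fixes $F_{i,k}$, $K_i^+$, $C^{1/2}$, and for $r>0$ sends
\[
E_{i,k}\mapsto\sum_ap_{i,a}E_{i,k-a},\qquad K_i^-\mapsto(-C^{1/2})^{n_i}K_i^-,\qquad H_{i,\pm r}\mapsto H_{i,\pm r}\mp\frac{n_iC^{-r/2}}{r(v-v^{-1})}.
\]
The first formula defines an injective endomorphism of $\uu^+$.
\end{lem}
\begin{proof}
Under $\Upsilon$, the first formula is multiplication by $\prod_a(1-z_a^{-1})^{n_{i_a}}$. By Theorem \ref{thm:NT} it is well defined and injective on $\uu^+$. The other formulas multiply $\Psi_i(z)$ by $(1-C^{-1/2}z)^{n_i}$ and $\Phi_i(z)$ by $(1-C^{1/2}z)^{n_i}$, which is what the relation for $[E,F]$ requires. The remaining relations are preserved because the $H_{i,n}$ change by central elements.
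\end{proof}

\subsection{Hall algebras}

\begin{dfn}
A \emph{determinant twist} on an abelian category is a functor $\cL$ from its groupoid of objects to Hermitian lines, with $\cL(0)=\CC$, together with a unitary isomorphism $\cL(M)\otimes\cL(N)\to\cL(E)$ for each exact sequence $0\to N\to E\to M\to0$. These isomorphisms must be natural in isomorphisms of sequences, and be the obvious ones when $M$ or $N$ is zero. Moreover, for each $3\times3$ diagram with exact rows and columns, the two resulting identifications of the line of the centre with the tensor product of the lines of the four corners must agree.
\end{dfn}

Let $\cA$ be a finitary $\FF_q$-linear abelian category with a determinant twist. Its Hall algebra $\bH$ is the direct sum, over isomorphism classes, of the coinvariants $\cL(M)_{\Aut M}$. We write $[M,l]$ for the class of $l\in\cL(M)$. Call $M$ \emph{admissible} if $\Aut M$ acts trivially on $\cL(M)$. The symbols of the other objects are zero. Summands of admissible objects are admissible. The product is
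\begin{equation}\label{eq:prod}
[M,l]\,[N,l']=\frac{v^{\langle M,N\rangle}}{|\Hom(M,N)|}\sum_{\xi\in\Ext^1(M,N)}[E_\xi,\ l\otimes l'].
\end{equation}
It is associative by the usual count of two-step flags, since the $3\times3$ axiom makes the two identifications of lines attached to a flag agree.

We make non-isomorphic objects orthogonal and put $([M,l]\,|\,[M,l'])=\sum_{g\in\Aut M}(gl\,|\,l')$. This form is positive definite. The adjoint of the product is the coproduct
\[
\Delta[E,l]=\sum_{N\subset E}v^{\langle E/N,N\rangle}[E/N,l']\otimes[N,l''],\qquad\text{where } l=l'\otimes l''.
\]
For our categories of sheaves, each graded component of $\Delta$, and of \eqref{eq:green} below, is a finite sum.

\begin{lem}
If $\cA$ is hereditary, then
\begin{equation}\label{eq:green}
\Delta(xy)=\Delta(x)\Delta(y),\qquad\text{where }(a\otimes b)(c\otimes d)=v^{(b,c)}ac\otimes bd .
\end{equation}
\end{lem}
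\begin{proof}
For trivial $\cL$ this is Green's theorem \cite{Gre}. We recall its proof (see \cite[Section 1]{Sch12} and \cite[Section 2]{Dyc}). Pair both sides with $z\otimes w$. The left side counts exact $3\times3$ diagrams. The right side counts their \emph{frames}, which are obtained by omitting the centre. Since $\cA$ is hereditary, the groupoid of completions of a given frame has cardinality $q^{-\langle A,D\rangle}$, where $A$ is the common quotient and $D$ is the common subobject. This gives the identity frame by frame. In the twisted case, each diagram is weighted by a scalar computed in the line of its centre, and each frame by a scalar computed in the lines of its corners. The $3\times3$ axiom says that a diagram and its frame have the same weight, so the proof is unchanged.
\end{proof}

\subsection{Weighted projective lines}

Let $\XX$ be a weighted projective line over $\FF_q$, with rational marked points $x_t$ of weights $p_t\geq1$ \cite{GL}. Its line bundles are the $\cO(\vec x)$, where $\vec x$ lies in the group generated by $\vec c$ and the $\vec x_t$, with $p_t\vec x_t=\vec c$. The category $\Coh\XX$ is hereditary. Each sheaf is the direct sum of a torsion sheaf and a vector bundle, and bundles are filtered by line bundles. Indecomposable torsion sheaves are uniserial. Those supported at $x_t$ form a tube with simple objects $S_{t,c}=\cO(c\vec x_t)/\cO((c-1)\vec x_t)$, for $c\in\ZZ/p_t$.

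The Grothendieck group $\bar\Gamma$ has a basis consisting of $\cO$, the $S_{t,c}$ with $c\neq0$, and the class $\delta=\sum_cS_{t,c}$ of a point. The Euler form is nondegenerate, and $\langle\gamma,\delta\rangle=-\langle\delta,\gamma\rangle=\rk\gamma$. The symmetrized form makes $\bar\Gamma$ the direct sum of $\ZZ\delta$ and the root lattice of a star. This star has centre $\cO$ and arms $S_{t,1},\dots,S_{t,p_t-1}$. The \emph{roots} in $\bar\Gamma$ are the nonzero multiples of $\delta$ and the elements $\alpha+n\delta$, where $\alpha$ is a root of the star. The latter are \emph{real} when $\alpha$ is. A root is \emph{positive} if it is the class of a sheaf, and every root is positive or negative.

\begin{thm}[{\cite[Theorem 1]{CB}}]\label{thm:CB}
Over an algebraically closed field, the classes of indecomposable sheaves on $\XX$ are exactly the positive roots. A positive real root is the class of exactly one indecomposable.
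\end{thm}

\section{Homological statements}\label{sec:hom}

\subsection{The category}

If $\Gg$ is simply laced, choose $p_1,p_2,p_3$ so that the star is the Dynkin diagram of $\Gg$, and put $m=1$ and $\vec y=0$. Otherwise take $(p_1,p_2,p_3)=(m,ma,b)$ and $\vec y=\vec x_1-a\vec x_2$, according to the table
\[
\begin{array}{c|cccc}
\Gg&B_n&C_n&F_4&G_2\\\hline
(m,a,b)&(2,n-1,2)&(2,1,n)&(2,2,3)&(3,1,2).
\end{array}
\]
In all cases $m\vec y=0$, and these three arms form a Dynkin diagram. We also allow further marked points of weight $2$, and call the corresponding classes $\ell_t=S_{t,1}$ \emph{leaves}.

Let $\Fr$ be the Frobenius of the coefficient field followed by the twist by $\vec y$. Define $\cA$ to be the category of sheaves $M$ on $\XX$ over $\FF_{q^m}$, equipped with an isomorphism $\Fr M\cong M$ whose $m$-th iterate is the identity. For $m=1$ this is $\Coh\XX$. By Galois descent, $\Hom$ and $\Ext$ in $\cA$ are $\FF_q$-forms of those over $\bar\FF_q$, so $\cA$ is finitary and hereditary. By descent and Lang's theorem (compare \cite{DD}), indecomposables of $\cA$ correspond bijectively to $\Fr$-orbits of indecomposables over $\bar\FF_q$, and base change gives the direct sum of the orbit. We grade $\cA$ by $\Gamma=\bar\Gamma^{\Fr}$, and measure ranks after base change.

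For $m=1$, identify the $\alpha_i$ with the vertices of the three-armed star. For $m>1$, the map $\Fr$ sends $S_{1,c}$ to $S_{1,c+1}$ and $S_{2,c}$ to $S_{2,c-a}$, and fixes the other tubes. Put
\[
\alpha_\star=\sum_{j=0}^{m-1}\Fr^j\cO,\qquad \alpha_{2,c}=\sum_{j=0}^{m-1}\Fr^jS_{2,c}\quad(c\in\ZZ/a),\qquad\alpha_{3,c}=S_{3,c}\quad(c\in\ZZ/b).
\]
Each of $\alpha_{2,a-1},\dots,\alpha_{2,1},\alpha_\star,\alpha_{3,1},\dots,\alpha_{3,b-1}$ is the sum of an orbit of mutually orthogonal real roots. The first $a$ have square length $2m$ and the others have square length $2$. Neighbours in the list pair to $-m$, except that two neighbours in the third arm pair to $-1$. All other pairs are orthogonal. These classes therefore have Gram matrix $(b_{ij})$, and we identify them with the $\alpha_i$.

We have $\Gamma=Q\oplus\ZZ\delta\oplus\bigoplus_t\ZZ\ell_t$. Indeed, suppose $m>1$ and $\gamma\in\Gamma$. The $m$ numbers $\langle S_{1,c},\gamma\rangle$ are equal and add up to $-\rk\gamma$, so subtracting a multiple of $\alpha_\star$ makes the rank zero. A fixed class of rank zero is a combination of sums of orbits of simple torsion sheaves.

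Let $s_i$ be the product of the reflections in the orbit defining $\alpha_i$. It commutes with $\Fr$, permutes the roots of $\bar\Gamma$, and acts on $Q$ as the simple reflection of $W$. The reflection $s_{\ell}$ in a leaf also commutes with $\Fr$ and permutes the roots. By an \emph{orbit sum} we mean the sum of an $\Fr$-orbit of real roots whose coefficients at all leaves are zero.

\begin{lem}\label{lem:orbit}
The orbit sums outside $\ZZ\delta$ are the classes $\alpha+n\delta$ with $\alpha\in\Sigma$ and $n\in\ZZ$. Each of them comes from exactly one orbit.
\end{lem}
\begin{proof}
This is clear for $m=1$, so let $m>1$. We first note that every orbit sum lies in $\pm Q^++\ZZ\delta$. For a bundle this follows by filtering it by line bundles, because
\begin{equation}\label{eq:linesum}
\sum_{j=0}^{m-1}\Fr^j\cO(l_1\vec x_1+l_2\vec x_2+l_3\vec x_3)=\alpha_\star+l_1\delta+\sum_{c=1}^{l_2}\alpha_{2,c}+m\sum_{c=1}^{l_3}\alpha_{3,c}\qquad(l_2,l_3\geq0).
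\end{equation}
For a uniserial torsion sheaf, the sum is congruent modulo $\delta$ to zero or to a cyclic interval of the $\alpha_{2,c}$ or of the $\alpha_{3,c}$. Either this interval or its complement avoids $c=0$, which gives the claim.

The set of orbit sums is stable under $\pm W$. Given one outside $\ZZ\delta$, choose a conjugate whose $Q$-part is positive and of minimal height. Some $s_i$ lowers the height, and so makes the $Q$-part negative. Hence this conjugate is $e\alpha_i+n\delta$ with $e\geq1$. It remains to show that such a class comes from exactly one orbit if $e=1$, and from none if $e>1$.

If $i\neq\star$, the roots in the orbit have rank zero and lie in one tube. In the third tube $\Fr$ acts trivially. In the second tube, real roots are signed intervals of integers modulo translation by $ma$, and their orbits are signed intervals modulo translation by $a$. So the orbits with sum outside $\ZZ\delta$ correspond bijectively to the real roots of the cyclic quiver with vertices $\alpha_{2,c}$. The assertion follows in both cases.

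If $i=\star$, the roots have no component along the third arm, because those coefficients are $\Fr$-invariant. The first two arms form a diagram of type $A$, so the roots are classes of line bundles. Each orbit contains exactly one $\cO(l_1\vec x_1+l_2\vec x_2)$ with $0\leq l_2<a$, and \eqref{eq:linesum} finishes the proof.
\end{proof}

\begin{prop}\label{prop:roots}
For a suitable number of leaves, depending only on $\Gg$, there is a product $w$ of the reflections $s_i$ and $s_\ell$ such that $\beta_i:=w\alpha_i$ has positive rank $\lambda_i$ for every $i$. Moreover:
\begin{enumerate}
\item $(\beta_i,\beta_j)=b_{ij}$, and $\Lambda:=wQ\oplus\ZZ\delta$ is a direct summand of $\Gamma$.
\item An indecomposable of $\cA$ with class in $\Lambda$ is either a torsion sheaf with class in $\ZZ_{>0}\delta$, or a bundle of class $w\alpha+n\delta$ for a positive root $\alpha\in\Sigma$. Each such $w\alpha+n\delta$ is the class of exactly one indecomposable.
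\end{enumerate}
\end{prop}
\begin{proof}
Choose the number of leaves and $w$ so that as many $\alpha\in\Sigma$ as possible satisfy $\rk w\alpha\neq0$. Suppose that $\rk w\alpha=0$ for some $\alpha$. Every $W$-orbit in $\Sigma$ contains a root of full support. After multiplying $w$ on the right by an element of $W$, we may therefore assume $\rk\alpha\neq0$.

Add a new leaf $\ell$. Any class $\gamma$ not involving $\ell$ satisfies $(\gamma,\ell)=-\rk\gamma$. We claim that $f:=\rk w\ell$ is nonzero. Otherwise $w\ell$ is a root of rank zero with coefficient $1$ at $\ell$, so $w\ell\in\ell+\ZZ\delta$. Then
\[
\rk w\alpha=-(w\alpha,\ell)=-(w\alpha,w\ell)=\rk\alpha\neq0,
\]
a contradiction. Now add $r$ new leaves and multiply $w$ on the right by their reflections. This replaces $\rk w\beta$ by $\rk w\beta+rf\rk\beta$ for every $\beta\in\Sigma$. For large $r$ this contradicts maximality. Hence $\rk\circ\, w$ vanishes on no root. Multiplying by an element of $W$ makes it positive on the simple roots.

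Part (1) holds because $w$ is an isometry of $\Gamma$. For (2), let $\gamma$ be the class of one indecomposable summand of the base change. The leaf coefficients are $\Fr$-invariant, so those of the root $w^{-1}\gamma$ vanish. The three arms form a Dynkin diagram, so $\gamma$ is real or a multiple of $\delta$. Now apply Theorem \ref{thm:CB} and Lemma \ref{lem:orbit}.
\end{proof}

We write $V_{i,k}$ for the indecomposable of class $\beta_i+k\delta$. Fix $d\in\ZZ$, and let $\sigma$ be the twist by $d\vec c$. It adds $d\rk(\gamma)\delta$ to a class $\gamma$, so $\sigma V_{i,k}\cong V_{i,k+d\lambda_i}$.

\subsection{The twist}

Fix an integer $R\geq2\max_i\lambda_i$.

\begin{prop}\label{prop:twist}
There is a $q_0$, depending only on $\Gg$ and $R$, such that for $q\geq q_0$ the category $\cA$ has a determinant twist $\cL$ with the following properties.
\begin{enumerate}
\item Each $V_{i,k}$ is admissible.
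\item Every indecomposable summand of an admissible object of rank at most $R$ has class in $\Lambda$.
\item For each $d$ there is an isomorphism of twists $\cL\circ\sigma\cong\cL$, and the induced automorphism of $\bH$ fixes the symbols of torsion objects.
\end{enumerate}
For $\Gg=\sltwo$ we may take $\XX=\PP^1$, $w=1$, the trivial twist, and any $q$.
\end{prop}
\begin{proof}
The last statement holds because $\Gamma=\Lambda$ for $\PP^1$.

In general, let $D_{t,c}(M)$ be the stalk at $x_t$ of the two-term complex $M((c-1)\vec x_t)\to M(c\vec x_t)$, viewed over $\FF_q$. It is an exact functor of $M$ and has finite-dimensional cohomology. Its Euler characteristic is $e_{t,c}(M)=-m\langle S_{t,1-c},M\rangle$. Since the Euler form is nondegenerate, the $e_{t,c}$ span all rational linear forms which vanish on $\delta$.

Modulo $\delta$, the classes of indecomposables of rank at most $R$ lie in a finite set independent of $q$. Indeed, a bundle is filtered by at most $R$ line bundles, and each tube has finitely many roots modulo $\delta$. As $\Lambda$ is a direct summand, there is an integer combination $\phi=\sum n_{t,c}e_{t,c}$ which vanishes on $\Lambda$ and on no class of this finite set outside $\Lambda$.

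Let $\chi$ be the square of a faithful character of $\FF_q^\times$. Take $q$ so large that the order of $\chi$ exceeds all values of $|\phi|$ on the finite set, and that $\PP^1(\FF_q)$ contains the marked points and one more point. An $\FF_q$-line $L$ has an associated Hermitian line $\chi(L)$. Put
\[
\cL(M)=\bigotimes_{t,c}\chi\big(\det D_{t,c}(M)\big)^{\otimes n_{t,c}},
\]
where $\det$ is the determinant of cohomology. This determinant is multiplicative in short exact sequences of complexes, and is compatible with $3\times3$ diagrams up to sign \cite[Theorem 2]{KM}. Since $\chi(-1)=1$, we obtain a determinant twist.

A scalar $z\in\FF_q^\times$ acts on $\cL(M)$ by $\chi(z)^{\phi(M)}$, which proves (2). For (1), the endomorphism ring of $V=V_{i,k}$ is finite and local. So $\Aut V$ is generated by a $p$-group, where $p$ is the characteristic, and the units of a subfield $\FF_{q^e}$. The $p$-group acts trivially because $\chi$ has order prime to $p$. A unit $z$ acts by $\chi(\mathrm{Norm}\,z)^{\phi(V)/e}=1$.

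For (3), choose a section $s$ of $\cO(\vec c)$ which vanishes at an unmarked rational point. Multiplication by $s^d$ identifies $D_{t,c}(M)$ with $D_{t,c}(\sigma M)$. If $M$ is torsion, this identification is induced by an isomorphism $M\cong\sigma M$: use $s^d$ away from the zero of $s$, and any local trivialization at that zero.
\end{proof}

\subsection{Periodic complexes}

Let $\cC_d$ be the category of complexes $(M^n,\partial^n)$ in $\cA$ with $M^{n+2}=\sigma M^n$ and $\partial^{n+2}=\sigma\partial^n$, with morphisms periodic in the same sense. It is abelian and finitary. We write $Z^n$, $B^n$, $\mathrm H^n$ for cycles, boundaries and cohomology. Let $\mathsf S^n_A$ be the complex with $A$ in degree $n$ and $0$ in degree $n+1$. Let $\mathsf K^n_A$ be the complex with $A\xrightarrow{1}A$ in degrees $n,n+1$. The functor $\mathsf K^n$ is exact and has exact adjoints, so
\[
\Ext^p(\mathsf K^n_A,M)=\Ext^p(A,M^n),\qquad\Ext^p(M,\mathsf K^n_A)=\Ext^p(M^{n+1},A).
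\]
The next two results extend the corresponding statements of \cite{LP}, where $\sigma$ and $\cL$ are trivial.

\begin{lem}\label{lem:acyclic}
Let $X$ be acyclic, with boundaries $B^n$. For every $M\in\cC_d$ we have $\Ext^2(X,M)=\Ext^2(M,X)=0$, and
\[
\langle X,M\rangle=\langle B^1,M^0\rangle+\langle B^2,M^1\rangle,\qquad\langle M,X\rangle=\langle M^1,B^1\rangle+\langle M^2,B^2\rangle .
\]
\end{lem}
\begin{proof}
Every complex has a finite filtration with quotients of the form $\mathsf S^n_A$, so it suffices to treat these. We have $\Hom(X,\mathsf S^n_A)=\Hom(X^n/B^n,A)=\Hom(B^{n+1},A)$. An extension of $X$ by $\mathsf S^n_A$ is an extension of $X^n$ by $A$ together with a splitting over $B^n$. Hence $\Ext^1(X,\mathsf S^n_A)=\Ext^1(B^{n+1},A)$.

Now use the sequence $0\to\mathsf S^{n+1}_A\to\mathsf K^n_A\to\mathsf S^n_A\to0$. The map $\Ext^1(X,\mathsf K_A^n)\to\Ext^1(X,\mathsf S^n_A)$ is the restriction $\Ext^1(X^{n+1},A)\to\Ext^1(B^{n+1},A)$, which is onto because $\cA$ is hereditary. So $\Ext^2(X,\mathsf S^{n+1}_A)$ embeds in $\Ext^2(X,\mathsf K^n_A)=0$. The statements about $\Ext^p(M,X)$ are dual.
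\end{proof}

Give $\cC_d$ the twist $\overline{\cL(M^0)}\otimes\cL(M^1)$. Let $Hall(\cC_d)$ have the product \eqref{eq:prod}, with the exponent of $v$ replaced by $\langle M^0,N^0\rangle+\langle M^1,N^1\rangle$. Filter $M^n$ by $B^n\subset Z^n$, and cancel the lines of the boundaries, using $\cL(B^2)\cong\cL(B^0)$. This gives an isomorphism
\begin{equation}\label{eq:euler}
\overline{\cL(M^0)}\otimes\cL(M^1)\cong\overline{\cL(\mathrm H^0M)}\otimes\cL(\mathrm H^1M).
\end{equation}
In particular, an acyclic complex $X$ has a canonical symbol $[X]$. Let $\mathbf b(M)\in\Gamma^2$ be the pair of classes of $B^1M$ and $B^2M$. Using \eqref{eq:euler}, define
\[
\pi:Hall(\cC_d)\to\CC[\Gamma^2]\otimes\overline\bH\otimes\bH,\qquad[M,\bar l\otimes l']\mapsto\tau^{\mathbf b(M)}\otimes\overline{[\mathrm H^0M,l]}\otimes[\mathrm H^1M,l'].
\]

\begin{prop}\label{prop:ideal}
The kernel of $\pi$ is a two-sided ideal. If $X$ is acyclic with $\mathbf b(X)=(b_1,b_2)$, and $y$ is a symbol of a complex $N$, then
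\begin{equation}\label{eq:Kmult}
\begin{aligned}
\pi([X]\,y)&=v^{\langle b_1,N^1-N^0\rangle+\langle b_2,N^2-N^1\rangle}\,\tau^{\mathbf b(X)}\pi(y),\\
\pi(y\,[X])&=v^{-\langle N^1-N^0,b_1\rangle-\langle N^2-N^1,b_2\rangle}\,\tau^{\mathbf b(X)}\pi(y).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Let $c(\mathbf b)$ be the power of $v$ in the first formula. It is multiplicative in $\mathbf b$. Consider an exact sequence $0\to M\to M'\to X\to0$ with $X$ acyclic. The corresponding sequences of cycles and of boundaries are exact. Hence $\mathbf b(M')=\mathbf b(M)+\mathbf b(X)$. By the $3\times3$ axiom, the induced identification of the lines of $M$ and $M'$ is compatible with \eqref{eq:euler}.

By Lemma \ref{lem:acyclic}, the map $\Ext^1(M',N)\to\Ext^1(M,N)$ is onto. If $\xi'$ maps to $\xi$, then $E_\xi$ is a subcomplex of $E_{\xi'}$ with quotient $X$. The long exact sequence shows that the ratio $|\Ext^1|/|\Hom|$ for $(M',N)$ is $q^{-\langle X,N\rangle}$ times that for $(M,N)$. Combining this with the powers of $v$ and the formula for $\langle X,N\rangle$, we get
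\[
\pi([M',l]\,y)=c(\mathbf b(X))\,\tau^{\mathbf b(X)}\,\pi([M,l]\,y).
\]
Taking $M=0$ gives the first formula in \eqref{eq:Kmult}. We also see that
\begin{equation}\label{eq:inv}
c(\mathbf b(M))^{-1}\tau^{-\mathbf b(M)}\pi([M,l]\,y)
\end{equation}
is invariant under injective quasi-isomorphisms. It is then invariant under every quasi-isomorphism $P\to M$. Indeed, embed $P$ in the acyclic complex $Y=\mathsf K^{-1}_{P^0}\oplus\mathsf K^0_{P^1}$, and use $P\hookrightarrow M\oplus Y\hookleftarrow M$.

By heredity, the extension $B^n\to Z^n\to\mathrm H^n$ is the pushout of an extension $M^{n-1}\to P^n\to\mathrm H^n$. The direct sum of the two-term complexes $M^{n-1}\to P^n$, for $n=0,1$, maps quasi-isomorphically both to $M$ and to its cohomology. So \eqref{eq:inv} depends only on the cohomology of $M$ and the vector $l$. It follows that $\ker\pi$ is a right ideal. The dual argument shows that it is a left ideal, and gives the second formula.
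\end{proof}

Let $K_A$ and $K'_A$ be the images of $[\mathsf K^0_A]$ and $[\mathsf K^1_A]$ in $Hall(\cC_d)/\ker\pi$. By \eqref{eq:Kmult}, they depend only on the class $\gamma$ of $A$, are multiplicative in $\gamma$, and are not zero divisors. They commute with each other, and
\begin{equation}\label{eq:Kcomm}
K_\gamma\,y=v^{(\gamma,N^1-N^0)}\,yK_\gamma,\qquad K'_\gamma\,y=v^{-(\gamma,N^1-N^0)}\,yK'_\gamma .
\end{equation}
Here we used that $N^2-N^0\in\ZZ\delta$ lies in the radical of $(\,,)$.

\begin{dfn}\label{def:H}
The algebra $\hh_d$ is obtained from $Hall(\cC_d)/\ker\pi$ by adjoining $K_\gamma$ and $K'_\gamma$ for all $\gamma\in\Gamma\otimes\QQ$, multiplicative in $\gamma$ and subject to \eqref{eq:Kcomm}, and then imposing the central relations $K_{t\delta}K'_{t\delta}=1$ for $t\in\QQ$. We put $C^t=K_{t\delta}$, and write $\TT$ for the group algebra spanned by the $K_\gamma K'_{\gamma'}$.
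\end{dfn}

For symbols $x,y$ of objects $A,B\in\cA$, let $\{x,y\}$ be the corresponding symbol of $\mathsf S^0_A\oplus\mathsf S^1_B$. It is antilinear in $x$. By \eqref{eq:Kmult}, the map $k\otimes\bar x\otimes y\mapsto k\{x,y\}$ is a linear isomorphism
\begin{equation}\label{eq:basis}
\TT\otimes\overline\bH\otimes\bH\cong\hh_d .
\end{equation}
Put $x^-=\{x,1\}$ and $y^+=\{1,y\}$. Both maps are multiplicative, since $\mathsf S^0$ and $\mathsf S^1$ are fully faithful and have extension-closed images.

\section{Hall algebra computations}\label{sec:comp}

From now on $q\geq q_0$. Our method is to compute inner products and use positivity, as in the work of Zelevinsky \cite{Zel} and Sevenhant--Van den Bergh \cite{SVdB}.

\subsection{Torsion sheaves and generating bundles}

Let $\bH^{\mathrm{vec}}$ and $\bH^{\mathrm{tor}}$ be the subalgebras spanned by bundles and by torsion objects. There are no nonsplit extensions of a bundle by a torsion subobject, and no nonzero maps from torsion objects to bundles. Hence multiplication gives an isomorphism $\bH^{\mathrm{vec}}\otimes\bH^{\mathrm{tor}}\cong\bH$. If $t$ is torsion of positive degree, then $xt$ is orthogonal to $\bH^{\mathrm{vec}}$ for every $x$.

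\begin{lem}\label{lem:tor}
$\bH^{\mathrm{tor}}$ is a commutative and cocommutative bialgebra.
\end{lem}
\begin{proof}
By Propositions \ref{prop:roots} and \ref{prop:twist}, its degrees lie in $\ZZ_{\geq0}\delta$, so no powers of $v$ occur in \eqref{eq:green}. Its graded pieces are finite-dimensional. The orthogonal complement of the decomposable elements in positive degree consists of the primitive elements, so the primitive elements generate. The commutator of two of them is both primitive and decomposable, hence zero. Cocommutativity follows by adjunction.
\end{proof}

Let $u_{i,k}\in\bH$ be a symbol of $V_{i,k}$ of norm one. Suppose that a subobject of $V_{i,k}$ and the corresponding quotient are both admissible. Modulo $\delta$, their classes lie in $wQ^+$ and add up to $\beta_i$. So either the subobject is zero, or it is some $V_{i,k-n}$ and the quotient is torsion. Therefore
\begin{equation}\label{eq:cop}
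\Delta u_{i,k}=u_{i,k}\otimes1+\sum_{n\geq0}\theta_{i,k,n}\otimes u_{i,k-n},
\end{equation}
with $\theta_{i,k,n}\in\bH^{\mathrm{tor}}$ of degree $n\delta$. We have $\theta_{i,k,0}=1$, and we set $\theta_{i,k,n}=0$ for $n<0$. For $a+b=a'+b'$ and $n=a-b'$, formulas \eqref{eq:green} and \eqref{eq:cop} give
\begin{equation}\label{eq:gram}
(u_{i,a}u_{j,b}\,|\,u_{i',a'}u_{j',b'})=\delta_{ii'}\delta_{jj'}\delta_{aa'}+\delta_{ij'}\delta_{ji'}\,v^{b_{ij}}\,(\theta_{i,a,n}\,|\,\theta_{j,a',n}).
\end{equation}

\begin{prop}\label{prop:theta}
After multiplying the $u_{i,k}$ by scalars of modulus one, $\theta_{i,n}:=\theta_{i,k,n}$ is independent of $k$, the series $\theta_i(z)=\sum_n\theta_{i,n}z^n$ is grouplike, and
\begin{equation}\label{eq:thetapair}
\sum_{n\geq0}(\theta_{i,n}\,|\,\theta_{j,n})z^n=\frac{1-v^{-b_{ij}}z}{1-v^{b_{ij}}z}.
\end{equation}
\end{prop}
\begin{proof}
Put $t=v^{b_{ij}}$, and let $\mathbf B_N$ be the part of $\bH^{\mathrm{vec}}$ of degree $\beta_i+\beta_j+N\delta$. By Propositions \ref{prop:roots} and \ref{prop:twist}, it is spanned by the split bundles $V_{i,a}\oplus V_{j,N-a}$ and at most one indecomposable. There is no indecomposable if $i=j$.

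The $V_{i,k}$ form finitely many orbits under the twist by $\vec c$. By Serre vanishing, $u_{i,a}u_{j,N-a}$ is a multiple of the split bundle for $a\ll0$, and so is $u_{j,N-a}u_{i,a}$ for $a\gg0$. This allows us to count dimensions. Suppose that an orthonormal family in $\mathbf B_N$ is indexed by the split bundles, and that all but finitely many members are multiples of the bundle indexing them. Then the remaining members lie in the span of the remaining basis vectors. So the family is a basis if $i=j$, and its span has codimension at most one if $i\neq j$.

\textbf{Step 1:} Let $i=j$, drop this index, and take $N=2k+1$. By \eqref{eq:gram}, the vectors $u_au_{N-a}$ with $a\leq k$ are orthonormal, so they form a basis of $\mathbf B_N$. Expanding $u_{k+1}u_k$ in this basis by \eqref{eq:gram} gives
\begin{equation}\label{eq:qcomm}
u_{k+1}u_k=t\,u_ku_{k+1}.
\end{equation}
Comparing norms gives $1+t\|\theta_{k+1,1}\|^2=t^2$. So the $\theta_{k,1}$ all have the same nonzero norm.

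\textbf{Step 2:} Coassociativity gives $\Delta\theta_{k,n}=\sum_{a+b=n}\theta_{k,a}\otimes\theta_{k-a,b}$. By cocommutativity,
\[
\theta_{k,n}\otimes\theta_{k-n,1}=\theta_{k-1,n}\otimes\theta_{k,1}.
\]
The case $n=1$ shows that the $\theta_{k,1}$ are proportional. Rescaling $u_k$ by $\eta_k$ multiplies $\theta_{k,1}$ by $\eta_k/\eta_{k-1}$, so we can make them all equal. The displayed identity then shows that every $\theta_{k,n}$ is independent of $k$, and $\theta(z)$ is grouplike.

Write $s_n=(\theta_n|\theta_n)$. Pairing \eqref{eq:qcomm} for $k=0$ with $u_au_{1-a}$ gives $\delta_{a1}+ts_a=t^2s_{a-1}$ for $a\geq1$. This proves \eqref{eq:thetapair} for $i=j$.

\textbf{Step 3:} Let $i\neq j$. Put $s_n=(\theta_{i,n}|\theta_{j,n})$, $x_a=u_{i,a}u_{j,-a}$ and $y_a=u_{j,-a}u_{i,a}$. By \eqref{eq:gram}, each of the families $(x_a)$ and $(y_a)$ is orthonormal, and $(x_a|y_c)=ts_{a-c}$. Hence $\{x_a\}_{a\leq0}\cup\{y_c\}_{c\geq1}$ is orthonormal, and its orthogonal complement in $\mathbf B_0$ has dimension at most one. The vectors
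\[
X=x_1-ty_1,\qquad Y=y_0-tx_0
\]
both lie in this complement, and both have square norm $1-t^2$. So $Y=-\bar\epsilon X$ for some $\epsilon$ with $|\epsilon|=1$. Pairing with $x_a$ for $a\geq1$ gives $ts_a=\epsilon(t^2s_{a-1}-\delta_{a1})$. Therefore
\[
\sum_ns_nz^n=\frac{1-t^{-1}\epsilon z}{1-t\epsilon z}.
\]
If $b_{ij}=0$ this is already \eqref{eq:thetapair}. Rescaling $u_{i,k}$ by $\eta_i^k$ multiplies $\epsilon$ by $\eta_i\bar\eta_j$. Since the Dynkin diagram is a tree, we can make $\epsilon=1$ on all edges at once.
\end{proof}

Define primitive elements $h_{i,n}$ by $\theta_i(z)=\exp\big((v-v^{-1})\sum_{n>0}h_{i,n}z^n\big)$. Taking logarithms in \eqref{eq:thetapair} gives
\begin{equation}\label{eq:hpair}
(h_{i,n}\,|\,h_{j,n})=\frac{[nb_{ij}]}{n(v-v^{-1})},\qquad(h_{i,n}\,|\,\theta_{j,n})=\frac{[nb_{ij}]}{n}.
\end{equation}
The quantum Cartan matrix $([nb_{ij}])$ is invertible since $v$ is not a root of unity. So the $h_{i,n}$ are linearly independent. Being primitive, they are also algebraically independent.

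\begin{lem}\label{lem:hu}
$[h_{i,n},u_{j,k}]=\frac{[nb_{ij}]}{n}u_{j,k+n}$.
\end{lem}
\begin{proof}
Write $h=h_{i,n}$. By \eqref{eq:cop} and Lemma \ref{lem:tor},
\[
\Delta[h,u_{j,k}]=[h,u_{j,k}]\otimes1+\sum_r\theta_{j,r}\otimes[h,u_{j,k-r}].
\]
So the commutator is orthogonal to $u_{j,l}\,t$ whenever $t$ is torsion of positive degree. It is therefore a multiple of $u_{j,k+n}$. The coefficient is $(hu_{j,k}|u_{j,k+n})=(h|\theta_{j,n})$.
\end{proof}

The proof of the next proposition adapts the shuffle description of the Hall algebra of a curve given in \cite{SV}.

\begin{prop}\label{prop:half}
The assignment $E_{i,k}\mapsto u_{i,k}$ defines an injective algebra map $\uu^+\to\bH^{\mathrm{vec}}$.
\end{prop}
\begin{proof}
We compute the inner product of $x=u_{i_1,k_1}\cdots u_{i_n,k_n}$ with $u_{j_1,l_1}\cdots u_{j_n,l_n}$ using the $n$-fold coproduct of $x$. By \eqref{eq:cop}, each factor of $x$ places one $u$ in some tensor slot, and places $\theta$'s in the earlier slots. For a nonzero contribution, every slot must receive exactly one $u$. Say that the $a$-th factor goes to slot $\rho(a)$, so that $j_{\rho(a)}=i_a$.

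Within a slot, a $\theta$ of positive degree to the right of the $u$ gives zero. Since $\theta_j(z)$ is grouplike, each $\theta_{i,r}$ to the left of $u_{j,k}$ contributes a factor $(\theta_{i,r}|\theta_{j,r})$. Finally, \eqref{eq:green} contributes $v^{b_{i_ai_b}}$ for each inversion $(a,b)$ of $\rho$. By \eqref{eq:thetapair},
\[
\sum_{l_1,\dots,l_n}(x\,|\,u_{j_1,l_1}\cdots u_{j_n,l_n})\,z_1^{l_1}\cdots z_n^{l_n}
=\sum_\rho\prod_az_{\rho(a)}^{k_a}\prod_{\substack{a<b\\\rho(a)>\rho(b)}}g_{i_ai_b}\Big(\frac{z_{\rho(b)}}{z_{\rho(a)}}\Big),
\]
where
\[
g_{ij}(z)=\frac{v^{b_{ij}}-z}{1-v^{b_{ij}}z}=\frac{\zeta_{ij}(1/z)}{\zeta_{ji}(z)}.
\]
The right side is the expansion, in the region $|z_1|\ll\dots\ll|z_n|$, of
\[
\Upsilon(E_{i_1,k_1}\cdots E_{i_n,k_n})\Big/\prod_{a<b}\zeta_{j_aj_b}(z_a/z_b).
\]
By positivity, a polynomial in the $u_{i,k}$ vanishes if and only if it is orthogonal to all monomials. This happens exactly when $\Upsilon$ kills it. Now apply Theorem \ref{thm:NT}.
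\end{proof}

\subsection{Relations between the two halves}

\begin{lem}\label{lem:cross}
Write $\Delta x=\sum x_1\otimes x_2$ with homogeneous factors, and write $|x_1|$ for the degree of $x_1$. For $x,y\in\bH$ we have
\begin{align}
x^-y^+&=\sum v^{-(|x_1|,|y_1|)}\,(y_2\,|\,x_1)\,K_{|x_1|}\{x_2,y_1\},\label{eq:mp}\\
y^+x^-&=\sum v^{-(|x_1|,|y_1|)}\,(y_1\,|\,\sigma x_2)\,K'_{|y_1|}\{x_1,y_2\}.\label{eq:pm}
\end{align}
\end{lem}
\begin{proof}
Let $x,y$ be symbols of $A,B$. We have $\Hom(\mathsf S^0_A,\mathsf S^1_B)=0$ and $\Ext^1(\mathsf S^0_A,\mathsf S^1_B)=\Hom(A,B)$. So $x^-y^+$ is the sum, over all $f:A\to B$, of the complexes with $\partial^0=f$ and $\partial^1=0$. Let $J$ be the image of $f$. By \eqref{eq:Kmult}, such a complex contributes
\[
v^{\langle J,\ker f\rangle-\langle J,\coker f\rangle}K_J\{\ker f,\coker f\},
\]
with the lines identified by \eqref{eq:euler}.

A map $f$ is the same as a subobject $\ker f\subset A$, a subobject $J\subset B$, and an isomorphism $A/\ker f\to J$. The sums over subobjects give $\Delta x$ and $\Delta y$, which absorb the factor $v^{\langle J,\ker f\rangle+\langle\coker f,J\rangle}$. The sum over isomorphisms gives $(y_2|x_1)$. The remaining factor is $v^{-(J,\coker f)}$, which proves \eqref{eq:mp}. The same computation for maps $B\to\sigma A$ proves \eqref{eq:pm}.
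\end{proof}

Put $\mu_i=d\lambda_i$. Then $\sigma u_{i,k}=\epsilon_{i,k}u_{i,k+\mu_i}$ with $|\epsilon_{i,k}|=1$. The automorphism $\sigma$ commutes with $\Delta$ and fixes $\theta_{i,1}\neq0$. So \eqref{eq:cop} shows that $\epsilon_i:=\epsilon_{i,k}$ does not depend on $k$.

\begin{cor}\label{cor:rels}
In $\hh_d$ we have
\begin{align*}
[u^+_{i,k},u^-_{j,l}]&=\delta_{ij}\big(\bar\epsilon_iK'_{\beta_i}C^{-k}\theta^-_{i,\mu_i+l-k}-K_{\beta_i}C^{l}\theta^+_{i,k-l}\big),\\
[h^+_{i,n},u^-_{j,k}]&=-\tfrac{[nb_{ij}]}{n}C^{n}u^-_{j,k-n},\qquad\qquad
[h^-_{i,n},u^+_{j,k}]=-\tfrac{[nb_{ij}]}{n}C^{-n}u^+_{j,k-n},\\
[h^+_{i,n},h^-_{j,r}]&=\delta_{nr}\,\tfrac{[nb_{ij}]}{n}\,\frac{C^{-n}-C^n}{v-v^{-1}}.
\end{align*}
\end{cor}
\begin{proof}
Substitute \eqref{eq:cop}, the primitivity of the $h_{i,n}$, and \eqref{eq:hpair} into Lemma \ref{lem:cross}. Both products contain the term $\{x,y\}$, which cancels in the commutator. In every other nonzero term, one of $x_1,y_1$ is torsion, so the power of $v$ is $1$.

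Take $x=u_{j,l}$ and $y=u_{i,k}$. The only other term of \eqref{eq:mp} has $x_1=x$ and $y_1\otimes y_2=\theta_{i,k-l}\otimes u_{i,l}$. The only other term of \eqref{eq:pm} has $y_1=y$ and $x_1\otimes x_2=\theta_{j,\mu_i+l-k}\otimes u_{j,k-\mu_i}$. Both require $i=j$. This gives the first identity.

In the second and third identities, the only other term pairs $h_{i,n}$ with $\theta_{j,n}$. It occurs in \eqref{eq:mp} and in \eqref{eq:pm}, respectively. In the last identity, the other terms pair the two primitive elements with each other.
\end{proof}

\section{Map from the quantum affine algebra to the Hall algebra}\label{sec:map}

\begin{thm}\label{thm:map}
For $\mu=d\lambda$ there is an algebra map $\Theta:\uu_\mu\to\hh_d$ given, for $n>0$, by
\begin{gather*}
C^{1/2}\mapsto K_{\delta/2},\qquad K_i^+\mapsto K_{\beta_i},\qquad K_i^-\mapsto\bar\epsilon_iC^{-\mu_i/2}K'_{\beta_i},\\
E_{i,k}\mapsto u^+_{i,k},\qquad F_{i,k}\mapsto-\frac{u^-_{i,-k}}{v_i-v_i^{-1}},\qquad H_{i,n}\mapsto C^{-n/2}h^+_{i,n},\qquad H_{i,-n}\mapsto-C^{n/2}h^-_{i,n}.
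\end{gather*}
If $\mu-d\lambda$ is dominant, composing with Lemma \ref{lem:shift} gives an algebra map $\Theta:\uu_\mu\to\hh_d$.
\end{thm}
\begin{proof}
The relations involving $K_i^\pm$ and $C^{1/2}$ follow from \eqref{eq:Kcomm}. Relations \eqref{eq:quad} and \eqref{eq:serre} hold for the $u^+_{i,k}$ by Proposition \ref{prop:half}. They also hold for the $u^-_{i,k}$, because their coefficients are real. The relations involving $H_{i,n}$ follow from Lemmas \ref{lem:tor} and \ref{lem:hu} and from the last three identities of Corollary \ref{cor:rels}. Finally, the assignments give
\[
\Psi_{i,n}\mapsto K_{\beta_i}C^{-n/2}\theta^+_{i,n},\qquad\Phi_{i,n}\mapsto\bar\epsilon_iK'_{\beta_i}C^{-n/2}\theta^-_{i,\mu_i-n}.
\]
Hence the first identity of Corollary \ref{cor:rels}, with $l$ replaced by $-l$, is the relation for $[E_{i,k},F_{j,l}]$.
\end{proof}

\begin{rem}\label{rem:obstruction}
The shift arises because $\sigma$ sends $V_{i,k}$ to $V_{i,k+\mu_i}$. Any autoequivalence with this property preserves the Euler form. Since
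\[
\langle\beta_i+\mu_i\delta,\beta_j+\mu_j\delta\rangle=\langle\beta_i,\beta_j\rangle+\lambda_i\mu_j-\lambda_j\mu_i,
\]
this forces $\mu$ to be proportional to $\lambda$. That is why Lemma \ref{lem:shift} is needed for the other shifts.
\end{rem}

\section{The image and kernel}\label{sec:image}

\subsection{The spherical subalgebra}

\begin{dfn}\label{def:sph}
Let $\bH^\sph$ be the smallest subalgebra of $\bH$ which is closed under the coproduct and contains the symbols of all vector bundles of rank at most $R$. The \emph{spherical subalgebra} $\hh_d^\sph\subset\hh_d$ is generated by $(\bH^\sph)^\pm$, by $K_\gamma$ and $K'_\gamma$ for $\gamma\in\Lambda$, and by $C^{\pm1/2}$.
\end{dfn}

\begin{prop}\label{prop:bundles}
The symbol of every vector bundle of rank at most $R$ is a polynomial in the $u_{i,k}$.
\end{prop}
\begin{proof}
We use induction on the rank. Let $\mathbf B$ be a nonzero graded piece of $\bH^{\mathrm{vec}}$ of positive rank at most $R$. Its degree is $\gamma+n\delta$ with $0\neq\gamma\in wQ^+$. If $\gamma=\beta_i$, then $\mathbf B$ is spanned by $u_{i,n}$, so assume that $\gamma$ is not simple. Let $\mathbf D\subset\mathbf B$ be the span of the products of two bundles of positive rank. It suffices to show that $\mathbf D=\mathbf B$.

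The admissible indecomposable bundles of rank at most $R$ form finitely many orbits under the twist by $\vec c$. So an admissible bundle of the given class is a sum of at most $R$ twists of bundles from a finite list. For all but finitely many such bundles, there is a large gap between two consecutive twists. By Serre vanishing, the bundle is then $V'\oplus V''$ with both summands nonzero and $\Ext^1(V',V'')=0$, so its symbol lies in $\mathbf D$. Thus $\mathbf D$ contains all but finitely many vectors of an orthogonal basis, and $\mathbf B=\mathbf D\oplus\mathbf D^\perp$.

Let $f\in\mathbf D^\perp$. Any product of two symbols of positive rank is a combination of elements $x'x''t$, where $x',x''$ are bundles of positive rank and $t$ is torsion. All of these are orthogonal to $f$. So $\Delta f$ is $f\otimes1$ plus terms whose left factor is torsion. Put $u=u_{i,0}$. Since $\gamma\neq\beta_i$, formulas \eqref{eq:green} and \eqref{eq:cop} give
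\[
\|uf\|=\|fu\|=\|f\|,\qquad(uf\,|\,fu)=v^{(\beta_i,\gamma)}\|f\|^2 .
\]
If $f\neq0$, the Cauchy--Schwarz inequality gives $(\beta_i,\gamma)\leq0$ for every $i$. Then $(\gamma,\gamma)\leq0$, which contradicts the positive definiteness of $(b_{ij})$. Hence $\mathbf D^\perp=0$.
\end{proof}

\begin{thm}\label{thm:image}
For $\mu=d\lambda$, the image of $\Theta$ is $\hh_d^\sph$.
\end{thm}
\begin{proof}
The subalgebra of $\bH$ generated by the $u_{i,k}$ and $\theta_{i,n}$ is closed under $\Delta$. By Proposition \ref{prop:bundles} it contains $\bH^\sph$, and by \eqref{eq:cop} it is contained in $\bH^\sph$. Now compare with the formulas in Theorem \ref{thm:map}.
\end{proof}

\subsection{Injectivity}

\begin{thm}\label{thm:inj}
If $\mu-d\lambda$ is dominant, then $\Theta:\uu_\mu\to\hh_d$ is injective.
\end{thm}
\begin{proof}
Order classes lexicographically by rank and degree, so that nonzero objects have positive class. By \eqref{eq:mp}, $x^-y^+$ is $\{x,y\}$ plus a $\TT$-linear combination of terms $\{x',y'\}$ with $|x'|<|x|$. Looking at the terms with $|x|$ maximal and using \eqref{eq:basis}, we see that
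\[
\TT\otimes\overline\bH\otimes\bH\to\hh_d,\qquad k\otimes\bar x\otimes y\mapsto k\,x^-y^+,
\]
is injective.

Next, $\uu^+\otimes\CC[h_{i,n}]\to\bH$ is injective. This follows from Proposition \ref{prop:half}, the algebraic independence of the $h_{i,n}$, and the isomorphism $\bH^{\mathrm{vec}}\otimes\bH^{\mathrm{tor}}\cong\bH$. The elements $\Theta(H_{i,\pm n})$ differ from $h^\pm_{i,n}$ by units of $\TT$. So for $\mu=d\lambda$, the map
\begin{equation}\label{eq:free}
\TT\otimes\mathcal N\to\hh_d
\end{equation}
induced by $\Theta$ is injective. The same holds for general $\mu$, because the map in Lemma \ref{lem:shift} is injective on $\uu^+$ and translates the $H_{i,n}$ by elements of $\TT$.

Finally, distinct Laurent monomials in $K_i^\pm$ and $C^{1/2}$ map to nonzero multiples of distinct basis elements of $\TT$. These monomials times $\mathcal N$ span $\uu_\mu$, so $\Theta$ is injective.
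\end{proof}

Together with Theorems \ref{thm:map} and \ref{thm:image} and the last statement of Proposition \ref{prop:twist}, this proves Theorem \ref{thm:main}.

\begin{cor}\label{cor:variants}
Let $\mu_1,\mu_2$ be coweights such that $\mu_1+\mu_2-d\lambda$ is dominant, and let $v=q^{1/2}$.
\begin{enumerate}
\item For simply laced $\Gg$, the algebra $\uu_v(\widehat\Gg)_{\mu_1,\mu_2}$ of \cite{GS} embeds in $\hh_d$.
\item For every $\Gg$, the simply connected shifted quantum affine algebra of \cite{FT} with shifts $\mu_1,\mu_2$ embeds in $\hh_d/(C^t-1:t\in\QQ)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), the element $\Theta(K_i^+K_i^-)$ has a central square root $z_i\in\TT$, which is a scalar multiple of $K_{\beta_i/2}K'_{\beta_i/2}$ times a power of $C$. Divide the images of $E_{i,k}$ and $K_i^\pm$ by $z_i$. The relations still hold, and now $K_i^+K_i^-\mapsto1$.

The Cartan matrix is invertible over $\QQ$, so we can solve $\prod_jS_j^{a_{ij}}=C^{1/2}K_i^+$ with each $S_j$ a scalar multiple of a basis element of $\TT$. By \eqref{eq:Kcomm}, these elements satisfy the required commutation relations. The $S_j$ and $C^{1/2}$ are multiplicatively independent modulo scalars, so injectivity follows from \eqref{eq:free}.

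For (2), the isomorphism \eqref{eq:basis} and the proof of Theorem \ref{thm:inj} remain valid when $\TT$ is replaced by $\TT/(C^t-1:t\in\QQ)$.
\end{proof}

\end{document}
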